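\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\overline{M}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{rem}{Remark}

\title{Borel fixed points and irreducibility of $\overline{M}_{0,n}(G/P,\beta)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $X=G/P$ be the quotient of a connected complex linear algebraic group by a parabolic subgroup, and fix a class $\beta\in A_1(X)$ and an integer $n\geq 0$. We consider data $(\mu:C\to X;\,p_1,\dots,p_n)$, where $C$ is a nodal tree of projective lines, the $p_i$ are distinct smooth points of $C$, and $\mu_*[C]=\beta$. Such a map is \emph{stable} if each component contracted by $\mu$ carries at least three points that are nodes or marked points. Stable maps have a coarse moduli space $\M_{0,n}(X,\beta)$. Thomsen \cite{Thomsen} and Kim and Pandharipande \cite{KimPan} proved that this space and its boundary divisors are irreducible. We give a short proof of both statements.

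The proof consists in finding the stable maps fixed by a Borel subgroup $B$. Since $B$ fixes only one point of $X$, such a map can branch over only one point, and the Riemann--Hurwitz formula excludes multiple covers. The map is therefore a \emph{comb}: a contracted curve, possibly empty, with Schubert curves attached. The combs form an irreducible set, and by Borel's theorem every component of the moduli space contains one. The components are disjoint, so there is only one.

The argument borrows from both original proofs. The idea of taking a $B$-fixed point in each component is Thomsen's. He applies it only to maps with irreducible domain, as part of an induction on $\beta$ which also requires the boundary divisors, the forgetful morphisms and a separate treatment of $X=\PP^1$. Combs, and the family that parameterizes them in Lemma \ref{family}, are due to Kim and Pandharipande, whose proof is the closest to ours. They reach a comb by putting a map in general position with Kleiman's theorem, letting it flow under $\CC^*$, and computing the limit by blowing up and stable reduction. The step added here is Lemma \ref{fixed}, which makes both the induction and the computation of limits unnecessary. Its proof adapts to $B$ the reasoning by which Kontsevich \cite{Kontsevich} found the stable maps fixed by a torus.

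There are also approaches that avoid reducible curves. Perrin \cite{Perrin} treats the scheme of morphisms $\PP^1\to X$ by an induction on flag varieties, using towers of affine and projective bundles. One can instead view such morphisms as reductions of the trivial $G$-bundle to $P$, which moves the work to the classification of the components of the stack of $P$-bundles \cite{Hoffmann}. For a different purpose, Behrend and O'Halloran \cite{BehOHa} study the action of a two-dimensional solvable group on stable maps to projective space.

\section{Summary on $\M_{0,n}(X,\beta)$}
\label{summary}

We list the general facts to be used, all of which are also taken as known in \cite{Thomsen}. Schemes are over $\CC$, and points are closed points.

\subsection{The moduli space}
The scheme $\M_{0,n}(X,\beta)$ is projective and normal \cite[Theorems 1 and 2]{FulPan}. Here normality is a condition on the local rings and does not include connectedness. The points of $\M_{0,n}(X,\beta)$ are the isomorphism classes of stable maps, and a family of stable maps over a scheme $S$ induces a morphism $S\to\M_{0,n}(X,\beta)$. The group $G$ acts algebraically on the moduli space, an element $g$ replacing $\mu$ by $g\circ\mu$.

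\subsection{Stable curves}
For $m\geq3$ the moduli space $\M_{0,m}$ of stable $m$-pointed curves of genus $0$ is an irreducible projective variety, and it carries a universal curve \cite{Knudsen}.

\subsection{Boundary}
\label{boundary}
This is needed only for Corollary \ref{divisors}. Take a partition $\{1,\dots,n\}=A_1\sqcup A_2$ and a decomposition $\beta=\beta_1+\beta_2$ such that both spaces $M_i=\M_{0,A_i\cup\{\bullet\}}(X,\beta_i)$ are non-empty. Evaluation at the marked point $\bullet$ gives $G$-equivariant morphisms $M_i\to X$. The fibre product $M_1\times_X M_2$ is projective and normal, and gluing at $\bullet$ defines a morphism from it to $\M_{0,n}(X,\beta)$ \cite[\S6]{FulPan}. The image is the boundary divisor $D(A_1,A_2,\beta_1,\beta_2)$.

\section{Flag varieties}
\label{flag}

Fix a Borel subgroup $B\subseteq P$ and put $o=eP\in X$. The radical of $G$ acts trivially on $X$, so the usual theory for semisimple groups applies.

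\subsection{Schubert curves}
By the Bruhat decomposition \cite[Chapter 8]{Springer}, $X$ has finitely many $B$-orbits, each an affine space. The only orbit of dimension $0$ is $\{o\}$. The closures of the orbits of dimension $1$ are the Schubert curves $L_1,\dots,L_r$. Each of them contains $o$ and is isomorphic to $\PP^1$, and their classes form a basis of $A_1(X)$ \cite{Demazure,Kock}.

An invariant set is a union of orbits. Hence a finite $B$-invariant subset of $X$ is contained in $\{o\}$, and a closed $B$-invariant subset of dimension $1$ is contained in $L_1\cup\dots\cup L_r$.

\subsection{Borel's theorem}
A connected solvable linear algebraic group, such as $B$, has a fixed point on every non-empty projective variety on which it acts \cite[Theorem 6.2.6]{Springer}.

\section{Fixed points in $\M_{0,n}(X,\beta)$}

\begin{defn}
A stable map to $X$ is a \emph{comb} if
\begin{enumerate}
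\item[(a)] its nodes, marked points and contracted components all map to $o$, and
\item[(b)] each non-contracted component maps isomorphically onto one of the curves $L_j$.
\end{enumerate}
The non-contracted components of a comb are its \emph{teeth}.
\end{defn}

\begin{lem}
\label{fixed}
Every $B$-fixed point of $\M_{0,n}(X,\beta)$ is a comb.
\end{lem}

\begin{proof}
Let $(\mu:C\to X;\,p_1,\dots,p_n)$ represent a fixed point. Let $\Sigma\subseteq C$ consist of the nodes, the marked points, and the smooth points at which $d\mu$ vanishes. This set contains the contracted components. As the characteristic is $0$, it meets every other component in a finite set. Thus $\mu(\Sigma)$ is finite.

For each $b\in B$ there is an automorphism $\varphi$ of the pointed curve $C$ with $b\circ\mu=\mu\circ\varphi$. By the chain rule $\varphi(\Sigma)=\Sigma$. So $\mu(\Sigma)$ and $\mu(C)$ are $B$-invariant. By Section \ref{flag} we get $\mu(\Sigma)\subseteq\{o\}$, which is (a), and each non-contracted component $E$ maps onto some $L_j$.

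Let $e\geq1$ be the degree of $E\to L_j$. Both curves are projective lines, so by Riemann--Hurwitz the ramification divisor has degree $2e-2$. All ramification points lie in $\Sigma$, hence in the fibre over $o$, and a single fibre contributes at most $e-1$. Therefore
\[
2e-2\leq e-1 .
\]
This forces $e=1$, which is (b).
\end{proof}

Next we parameterize the combs, using the family of \cite[\S3]{KimPan}.

\begin{lem}
\label{family}
The set of combs in $\M_{0,n}(X,\beta)$, if non-empty, is closed and irreducible.
\end{lem}

\begin{proof}
Write $\beta=\sum d_j[L_j]$ and $d=\sum d_j$. As the $[L_j]$ form a basis, every comb has exactly $d_j$ teeth over $L_j$. Fix a list $\Lambda_1,\dots,\Lambda_d$ in which $L_j$ occurs $d_j$ times. Given a comb with domain $C$, number its teeth $E_1,\dots,E_d$ so that $E_k$ maps onto $\Lambda_k$, and let $q_k$ be the unique point of $E_k$ over $o$. By (a), no other point of $E_k$ is a node or a marked point. Let $C_0$ be the union of the contracted components.

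If $C_0$ is empty, then $C$ is either one tooth with at most the point $q_1$ marked, or two unmarked teeth joined at $q_1=q_2$. In this case $n+d\leq2$, and the comb is determined up to isomorphism by $n$ and $\beta$.

If $C_0$ is not empty, then each tooth $E_k$ is a leaf of the tree $C$, attached to $C_0$ at $q_k$. So $C_0$ is connected and contains all the marked points. Stability of the map says that $(C_0;\,p_1,\dots,p_n,q_1,\dots,q_d)$ is a stable pointed curve. In this case $n+d\geq3$.

Thus for $n+d\leq 2$ there is only one comb. For $n+d\geq3$ take the universal curve over $S=\M_{0,n+d}$, and for each $k$ glue $S\times\Lambda_k$ to it by identifying $S\times\{o\}$ with the $(n+k)$-th section. Map the universal curve to $o$, and map $S\times\Lambda_k$ to $\Lambda_k\subseteq X$ by projection. With the first $n$ sections as markings, this is a family of combs of class $\beta$, and by the preceding paragraph every comb occurs in it. So the set of combs is the image of the irreducible projective variety $S$ under a morphism.
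\end{proof}

\section{Irreducibility of $\M_{0,n}(X,\beta)$}

\begin{lem}
\label{criterion}
Let $B$ act on a non-empty normal projective scheme $Y$. If an irreducible subset $Z\subseteq Y$ contains all the fixed points, then $Y$ is irreducible.
\end{lem}

\begin{proof}
Since $B$ is connected, it preserves each irreducible component of $Y$. By Borel's theorem each component contains a fixed point, and so meets $Z$. But the components of a normal scheme are disjoint, so $Z$ meets only one of them.
\end{proof}

\begin{thm}
\label{main}
For every flag variety $X=G/P$, every $\beta\in A_1(X)$ and every $n\geq0$, the space $\M_{0,n}(X,\beta)$ is irreducible whenever it is non-empty.
\end{thm}

\begin{proof}
There is a $B$-fixed point by Borel's theorem. By Lemmas \ref{fixed} and \ref{family}, the combs form an irreducible set containing all the fixed points. Now apply Lemma \ref{criterion}.
\end{proof}

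In particular the space is non-empty exactly when a comb exists. By the proof of Lemma \ref{family}, this means that $\beta$ is a non-negative combination of the $[L_j]$, with $n\geq3$ if $\beta=0$.

\begin{cor}
\label{divisors}
Every boundary divisor $D(A_1,A_2,\beta_1,\beta_2)$ is irreducible.
\end{cor}

\begin{proof}
In the notation of Section \ref{boundary}, let $Z_i$ be the set of combs in $M_i$. A comb sends $\bullet$ to $o$, so the irreducible set $Z_1\times Z_2$ lies in $M_1\times_XM_2$. By Lemma \ref{fixed} it contains all fixed points of the diagonal $B$-action. By Lemma \ref{criterion} the fibre product is irreducible, and hence so is its image.
\end{proof}

\begin{rem}
The same argument recovers the connectedness of the projective scheme $\M_{g,n}(X,\beta)$ for $g>0$, proved in \cite{KimPan}. In Lemma \ref{fixed}, apply Riemann--Hurwitz to the normalization of $E$, of genus $h$ say. The inequality becomes $2h+2e-2\leq e-1$, so again $e=1$ and $E\cong L_j$. In Lemma \ref{family}, the curve $C_0$ is then non-empty of genus $g$, and one takes for $S$ the stack of stable $(n+d)$-pointed curves of genus $g$, which is proper and irreducible \cite{DelMum,Knudsen}. So the combs form a connected set, and by Borel's theorem this set meets every component.
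\end{rem}

\end{document}
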